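\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathfrak B}
\newcommand{\CC}{\mathfrak C}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Lowering operators and division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_{\mu,\lambda}$ be a non-zero $\GL(n-1)$-high weight vector of a
costandard $\GL(n)$-module in positive characteristic. We give a short
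self-contained proof of Shchigolev's criteria for Kleshchev's lowering
operator $S_{i,j}(A)$ to take $f_{\mu,\lambda}$ to another such vector,
both for a prescribed set $A$ and for some set $A$. The coefficients of
$S_{i,j}(A)$ are computed by repeated division of a polynomial in one
variable, and the injections in the criteria record that certain divisions
leave no remainder.
\end{abstract}

\maketitle

\section{Introduction}

Starting from the lowering operators of Carter and Lusztig~\cite{CL},
Kleshchev~\cite{K} built operators $S_{i,j}(A)$ that produce all
$\GL(n-1)$-high weight vectors in the first level of an irreducible
$\GL(n)$-module. Brundan~\cite{B} extended them to the quantum case, and
Brundan, Kleshchev and Suprunenko~\cite{BKS} applied them repeatedly to
reach higher levels. Shchigolev~\cite[Theorems~13, 16 and~17]{S1} determined
exactly when $S_{i,j}(A)$ takes a non-zero $\GL(n-1)$-high weight vector of
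a costandard module to another one, and when a set $A$ with this property
exists. Our aim is to give a simpler proof of all parts of these three
theorems (see Theorem~\ref{thm:remove} for $j=n$ and
Theorem~\ref{thm:move} for $j<n$).

The proof in~\cite{S1} first decides when a product of lowering and raising
operators kills a high weight vector, by means of a graph of sequences. Two
long inductions over the connected components of the complement of $A$ then
decide when $S_{i,j}(A)$ and $E_{j-1}S_{i,j}(A)$ do so
\cite[Theorems~12 and~15]{S1}. The only other treatment known to us
is~\cite{S2}, which deals with more general operators and needs a larger
apparatus. Here these vanishing problems are bypassed. We write the
coefficients of $S_{i,j}(A)$ as products of operators on polynomials in one
variable. The commutation rule for $S_{i,j}(A)$ then comes from a single
commutator, and the quantities to be tested become the remainders in a
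sequence of divisions. Necessity, which is the harder direction, rests on
the fact that an exact division stays exact when the dividend is multiplied
by a polynomial (Lemma~\ref{lem:nonzero}). The cases $j=n$ and $j<n$ are
treated together.

We assume only the basic facts on hyperalgebras and the big cell,
see~\cite{J}. The known properties of $S_{i,j}(A)$ that we need are proved
again and attributed where they occur. Regarding a lowering operator as a
value of a polynomial in an auxiliary variable is familiar in characteristic
zero, see~\cite{M}. The inductive check that a vector has high weight follows
the scheme of~\cite{K}. The vectors $v_t^k$ below, the passage from a
prescribed $A$ to some $A$, and the counting in Section~\ref{sec:move} are
adapted from~\cite{S1}.

Let $K$ be an algebraically closed field with $\operatorname{char}K=p>0$.
Integers used as scalars are read in $K$. Intervals of integers are written
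$[a..b]$, $[a..b)$, $(a..b)$, a round bracket excluding the endpoint. Let
$X_{a,b}$ be the matrix units of $\mathfrak{gl}(n)$ and put
$$
E_l=X_{l,l+1},\qquad H_a=X_{a,a},\qquad F_{a,b}=X_{b,a}\quad(a<b).
$$
These elements and the divided powers $E_l^{(c)}$ lie in the hyperalgebra
$U(n)$ of $\GL(n)$, whose negative part is denoted by $U^-(n)$. The weight
of $E_l$ is $\alpha_l$. The group $\GL(n-1)$ occupies the top left corner
of $\GL(n)$.

Fix a dominant weight $\lambda=(\lambda_1,\ldots,\lambda_n)$. The
costandard module $\nabla_n(\lambda)$ consists of the regular functions $v$
on $\GL(n)$ such that
\begin{equation}\label{eq:nabla}
v(zg)=z_{1,1}^{\lambda_1}\cdots z_{n,n}^{\lambda_n}\,v(g)
\quad\text{for all lower triangular }z\in\GL(n),
\end{equation}
and $\GL(n)$ acts on it by right translations. A weight vector is a
\emph{$U(n-1)$-high weight vector}, or briefly is \emph{high}, if it is
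killed by all $E_l^{(c)}$ with $l<n-1$ and $c\ge1$. Equivalently, it is
fixed by the upper unitriangular matrices of $\GL(n-1)$. The zero vector
counts as high. Throughout, $f=f_{\mu,\lambda}$ is a non-zero high vector of
$\nabla_n(\lambda)$ of $\GL(n-1)$-weight $\mu=(\mu_1,\ldots,\mu_{n-1})$.

For $a<b$ and $B=\{b_1<\cdots<b_c\}\subset(a..b)$, put
$F_{a,b}^B=F_{a,b_1}F_{b_1,b_2}\cdots F_{b_c,b}$. In particular,
$F_{a,b}^\emptyset=F_{a,b}$. We also put $F_{a,a}^\emptyset=1$. For
$1\le i<j\le n$ and $A\subset(i..j)$, Kleshchev's operator, in the form used
in~\cite{B,S1}, is
$$
S_{i,j}(A)=\sum_{B\subset(i..j)}F_{i,j}^B\,H_{i,j}(A,B),
$$
where $H_{i,j}(A,B)$ results from substituting $t-H_t$ for each variable
$x_t$ in
\begin{equation}\label{eq:H}
\sum_{D\subset B\setminus A}(-1)^{|D|}\,
\frac{\prod_{t\in A}(x_t-x_{D_i(t)})}{\prod_{t\in B}(x_t-x_{D_i(t)})}.
\end{equation}
Here $D_i(t)$ is the largest element of $D\cup\{i\}$ less than $t$. The
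sum~\eqref{eq:H} is a polynomial with integer coefficients, as the proof of
Lemma~\ref{lem:coeff} will also show.

\section{Sequences of remainders}

We begin with a linear form that detects high vectors. Let $\gamma$ be the
upper triangular matrix all of whose entries on and above the diagonal
are~$1$, and put $\varphi(v)=v(\gamma)$ for $v\in\nabla_n(\lambda)$. Part~(i)
of the next lemma is the classical dense orbit argument (cf.~\cite{Z}), and
part~(ii) replaces \cite[Proposition~4.5]{BKS}.

\begin{lemma}\label{lem:phi}
Let $v\in\nabla_n(\lambda)$.
\begin{enumerate}
\item If $v$ is high and $\varphi(v)=0$, then $v=0$.
\item $\varphi(F_{a,b}v)=\varphi\bigl((H_a-\lambda_{a+1})v\bigr)$ for
$1\le a<b\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The zero set of $v$ contains $\gamma$. It is stable under left
multiplication by lower triangular matrices and under right multiplication
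by upper triangular matrices of $\GL(n-1)$. Conjugating $\gamma$ by a
diagonal matrix of $\GL(n-1)$ and then multiplying on the right by an upper
unitriangular one, we obtain any upper unitriangular matrix with no zeros in
its last column. Hence $v$ vanishes on the upper unitriangular group, and so
on the big cell, which is dense.

(ii) If $X\in\mathfrak{gl}(n)$ and $Y=\gamma X\gamma^{-1}$ is lower
triangular, then differentiating~\eqref{eq:nabla} gives
$\varphi(Xv)=\bigl(\sum_t\lambda_tY_{t,t}\bigr)\varphi(v)$. Let
$e_1,\ldots,e_n$ be the standard columns and take
$X=H_a-F_{a,b}=(e_a-e_b)e_a^{\mathsf T}$. Then
$$
Y=(e_{a+1}+\cdots+e_b)(e_{a+1}-e_a)^{\mathsf T}.
$$
This matrix is lower triangular, and its only non-zero diagonal entry is
$Y_{a+1,a+1}=1$.
\end{proof}

Now fix $1\le i<j\le n$ and $A\subset(i..j)$. Put $N=[i..j)\setminus A$, so
that $i\in N$, and $x_t=t-\mu_t\in K$. For $t\in[i..j)$, define linear
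operators on $K[u]$ by
$$
m_tP=(x_t-u)P,\qquad \ev_tP=P(x_t),\qquad
q_tP=\begin{cases}P&\text{if }t\in A,\\[2pt]
\dfrac{P-P(x_t)}{x_t-u}&\text{if }t\in N.\end{cases}
$$
For $t\in N$, the operators $q_t$ and $\ev_t$ return the quotient and the
remainder of division by $x_t-u$. Thus
\begin{equation}\label{eq:comm}
m_tq_t-q_tm_t=\begin{cases}0&\text{if }t\in A,\\
-\ev_t&\text{if }t\in N.\end{cases}
\end{equation}
For $i\le a<b\le j$, put
$$
S_{a,b}=\sum_{B\subset(a..b)}h_{a,b}^BF_{a,b}^B,\qquad
h_{a,b}^B=\ev_aT_{a+1}\cdots T_{b-1}(1)\in K,
$$
where $T_t=q_t$ for $t\in B$ and $T_t=q_tm_t$ for $t\notin B$. We set
$S_{a,a}=1$ and $h_{a,a}^\emptyset=1$.

\begin{lemma}\label{lem:coeff}
$S_{i,j}(A)f=S_{i,j}f$.
\end{lemma}

\begin{proof}
Our operators make sense over $\Z[x_i,\ldots,x_{j-1}]$ with the $x_t$
independent variables, and they commute with specialization. So it suffices
to identify $h_{i,j}^B$ with~\eqref{eq:H} in that setting. The operator
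$T_t$ equals $m_t$ for $t\in A\setminus B$, equals $m_t^{-1}(1-\ev_t)$ for
$t\in B\setminus A$, and is the identity otherwise. Expand the product,
allowing rational functions, and let $D\subset B\setminus A$ be the set of
places where $-\ev_t$ is chosen. Each factor $(x_t-u)^{\pm1}$ is evaluated
by the nearest $\ev$ on its left, that is, at $u=x_{D_i(t)}$. This gives the
term of~\eqref{eq:H} indexed by $D$.
\end{proof}

For $b\in[i..j]$, let
$$
W_b=\{w\in\nabla_n(\lambda): H_tw=\mu_tw\text{ for }t<b,\
E_lw=0\text{ for }l<b-1\}.
$$
Then $f\in W_j\subset\cdots\subset W_i$. Matrix units with no common index
commute, so $W_b$ is stable under all $X_{s,t}$ with $s,t\ge b$. The next
lemma is the commutation rule of Kleshchev and Brundan,
see~\cite[Lemma~4.11]{B}.

\begin{lemma}\label{lem:E}
Let $i\le a\le l<b-1<j$ and $w\in W_b$. Then
$$
E_lS_{a,b}w=\begin{cases}
-S_{a,l}S_{l+1,b}w&\text{if }l\in A\cup\{a\}\text{ and }l+1\in N,\\
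0&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
The only non-zero commutators of $E_l$ with the elements $F_{s,t}$ are
\begin{equation}\label{eq:EF}
[E_l,F_{l,t}]=-F_{l+1,t},\quad [E_l,F_{s,l+1}]=F_{s,l},\quad
[E_l,F_{l,l+1}]=H_l-H_{l+1},
\end{equation}
where $s<l$ and $t>l+1$. Fix $B'\subset(a..l)$ and $B''\subset(l+1..b)$, put
$w'=F_{a,l}^{B'}F_{l+1,b}^{B''}w$, and collect the sets $B\subset(a..b)$
with $B\setminus\{l,l+1\}=B'\cup B''$.

If $l>a$, there are four of them, meeting $\{l,l+1\}$ in $\emptyset$,
$\{l\}$, $\{l+1\}$ and $\{l,l+1\}$. By~\eqref{eq:EF}, the respective vectors
$E_lF_{a,b}^Bw$ are $0$, $-w'$, $w'$ and
$(\mu_l-\mu_{l+1}+1)w'=(x_{l+1}-x_l)w'$. Together they contribute to
$E_lS_{a,b}w$ the vector $w'$ with coefficient
$$
\ev_aT_{a+1}\cdots T_{l-1}\,q_l\,Z\,T_{l+2}\cdots T_{b-1}(1),
$$
where
$$
Z=-q_{l+1}m_{l+1}+m_lq_{l+1}+(x_{l+1}-x_l)q_{l+1}
=m_{l+1}q_{l+1}-q_{l+1}m_{l+1}.
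$$
If $l=a$, there are two sets, which behave as the second and the fourth
above. Since $\ev_am_a=0$, the coefficient is
$\ev_aZ\,T_{l+2}\cdots T_{b-1}(1)$.

By~\eqref{eq:comm}, the polynomial $Z\,T_{l+2}\cdots T_{b-1}(1)$ is zero if
$l+1\in A$ and is the constant $-h_{l+1,b}^{B''}$ if $l+1\in N$. Moreover,
$q_l$ fixes constants if $l\in A$ and kills them if $l\in N$. So the
coefficient is $-h_{a,l}^{B'}h_{l+1,b}^{B''}$ in the first case of the lemma
and zero in the second. It remains to sum over $B'$ and $B''$.
\end{proof}

Let $t\in N\cap(i..b)$ and let $s$ be the largest element of $A\cup\{i\}$
less than~$t$. Then $s+1,\ldots,t\in N$, and applying Lemma~\ref{lem:E} for
$l=s,\ldots,t-1$ in turn gives
\begin{equation}\label{eq:split}
E_{t-1}\cdots E_{s+1}E_s\,S_{i,b}w=\pm S_{i,s}S_{t,b}w
\qquad\text{for }w\in W_b.
\end{equation}

We now introduce the remainders. Put $I=[1..j]$ if $j<n$ and $I=\{n\}$ if
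$j=n$. For $k\in I$ and $t\in[i..j)$, let
$$
y_t^k=\begin{cases}t-\lambda_{t+1}&\text{if }t<k,\\
t-\mu_{t+1}&\text{if }t\ge k.\end{cases}
$$
For $i\le a<b\le j$, put
$$
r_{a,b}^k=\ev_a\,(y_a^k-u)\,q_{a+1}\,(y_{a+1}^k-u)\cdots
q_{b-1}\,(y_{b-1}^k-u)\,(1),
$$
where $y_t^k-u$ acts by multiplication and each operator is applied to
everything on its right. In other words, start from the polynomial $1$ and
perform the following step for $t=b-1,\ldots,i$: multiply by $y_t^k-u$ and
then, if $t\in N$, divide by $x_t-u$ and keep the quotient. The remainder
discarded at step $t\in N$ is $r_{t,b}^k$.

Finally, for $t\in N$ and $k\in I$ with $t\le k$, put
$$
v_t^k=E_kE_{k+1}\cdots E_{j-1}S_{t,j}f\in W_t.
$$
In particular, $v_i^j=S_{i,j}(A)f$ by Lemma~\ref{lem:coeff}.

\begin{lemma}\label{lem:value}
We have
\begin{enumerate}
\item $\varphi(S_{a,b}w)=r_{a,b}^j\,\varphi(w)$ for $i\le a<b\le j$ and
$w\in W_b$;
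\item $\varphi(v_a^k)=r_{a,j}^k\,\varphi(f)$ for $a\in N$ and $k\in I$ with
$a\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding each operator $q_t(y_t^k-u)$ as $q_tm_t+(y_t^k-x_t)q_t$, we get
\begin{equation}\label{eq:r}
r_{a,b}^k=\sum_{B\subset(a..b)}h_{a,b}^B\prod_{t\in B\cup\{a\}}(y_t^k-x_t).
\end{equation}
Lemma~\ref{lem:phi}(ii), applied to the factors of $F_{a,b}^B$ from left to
right, gives
$\varphi(F_{a,b}^Bw)=\prod_{t\in B\cup\{a\}}(\mu_t-\lambda_{t+1})\varphi(w)$.
As $\mu_t-\lambda_{t+1}=y_t^j-x_t$, this proves~(i).

In~(ii) we may now assume $k<j<n$. For $a<b\le j$ and $B\subset(a..b)$,
relations~\eqref{eq:EF} give
$$
E_{b-1}F_{a,b}^Bf=\begin{cases}
(\mu_{b-1}-\mu_b)F_{a,b-1}^{B\setminus\{b-1\}}f&\text{if }b-1\in B\cup\{a\},\\[2pt]
F_{a,b-1}^Bf&\text{otherwise.}\end{cases}
$$
Hence $E_k\cdots E_{j-1}F_{a,j}^Bf$ is $F_{a,k}^{B\cap(a..k)}f$ multiplied
by the factors $\mu_t-\mu_{t+1}=y_t^k-x_t$ with $t\in B\cup\{a\}$ and
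$t\ge k$. Applying $\varphi$ supplies the factors of~\eqref{eq:r} with
$t<k$, as in~(i).
\end{proof}

\begin{remark}
By~\eqref{eq:r}, the $r_{a,b}^k$ are the values of Brundan's polynomials
\cite[4.12]{B} that are denoted by $K_{a,b}^{\mu,\lambda,k}$ in~\cite{S1}.
\end{remark}

The following lemma takes the place of the vanishing criteria of~\cite{S1}.

\begin{lemma}\label{lem:nonzero}
Suppose that $r_{i,j}^j\ne0$. If $b\in[i..j]$, $w\in W_b$ and
$\varphi(w)\ne0$, then $S_{i,b}w\ne0$.
\end{lemma}

\begin{proof}
We use induction on $b$, the case $b=i$ being trivial. Let $b>i$ and perform
steps $b-1,\ldots,i$ with $k=j$. If all divisions were exact when we start
from $1$, they would be exact when we start from any polynomial $P$, every
dividend and quotient being multiplied by $P$. Taking for $P$ the outcome of
steps $j-1,\ldots,b$, we would get $r_{i,j}^j=0$. Therefore $r_{t,b}^j\ne0$
for some $t\in N\cap[i..b)$.

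By Lemma~\ref{lem:value}(i), the vector $w'=S_{t,b}w\in W_t$ satisfies
$\varphi(w')\ne0$. If $t=i$, we are done. Otherwise the right-hand side
$\pm S_{i,s}w'$ of~\eqref{eq:split} is non-zero by induction, since $s<b$
and $w'\in W_s$. Hence $S_{i,b}w\ne0$.
\end{proof}

\begin{theorem}\label{thm:rem}
The vector $S_{i,j}(A)f$ is non-zero and high if and only if
$r_{i,j}^j\ne0$ and $r_{t,j}^k=0$ for all pairs $(t,k)\in N\times I$ other
than $(i,j)$.
\end{theorem}

\begin{proof}
If $k<t$, then $t\in I$ and $r_{t,j}^k=r_{t,j}^t$, so only pairs with
$t\le k$ matter. As $\varphi(f)\ne0$, Lemma~\ref{lem:value}(ii) turns the
condition into the following one: $\varphi(v_t^k)\ne0$ exactly when
$(t,k)=(i,j)$.

\emph{``If part''.} We show by induction on $k-t$ that every $v_t^k$ is
high. By Lemma~\ref{lem:phi}(i), it is then zero unless $(t,k)=(i,j)$.

Since $f$ is high, the Poincar\'e--Birkhoff--Witt theorem shows that
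$U^-(n)f$ is stable under $U(n-1)$. All weights of this space are at most
that of $f$. It contains $v_t^k$, whose weight is that of $f$ minus
$\alpha_t+\cdots+\alpha_{k-1}$. Hence for $l<n-1$ we have
$E_l^{(c)}v_t^k=0$, except possibly when $c=1$ and $t\le l<k$. If $l=k-1$,
then $k<n$, so $j<n$ and $E_lv_t^k=v_t^{k-1}$. If $l<k-1$, then $E_l$ and
$S_{t,l}$ commute with $E_k,\ldots,E_{j-1}$, so by Lemma~\ref{lem:E} the
vector $E_lv_t^k$ is either zero or $-S_{t,l}v_{l+1}^k$ with $l+1\in N$.
Both $v_t^{k-1}$ and $v_{l+1}^k$ are zero by induction.

\emph{``Only if part''.} Let $v_i^j$ be non-zero and high. Then
$\varphi(v_i^j)\ne0$ by Lemma~\ref{lem:phi}(i), so $r_{i,j}^j\ne0$. For
$k\in I\cap[i..j)$ we have $j<n$, whence $v_i^k=E_k\cdots E_{j-1}v_i^j=0$.
For $t\in N\setminus\{i\}$, formula~\eqref{eq:split} with $b=j$ and $w=f$
gives $S_{i,s}S_{t,j}f=0$, because $E_sv_i^j=0$. If $k\ge t$, then
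$E_k\cdots E_{j-1}$ commutes with $S_{i,s}$, and we get $S_{i,s}v_t^k=0$.
Since $v_t^k\in W_s$, Lemma~\ref{lem:nonzero} forces $\varphi(v_t^k)=0$.
\end{proof}

\section{Removing a node}

It remains to say when the divisions are exact. Following~\cite{BKS,S1},
consider the elements
$$
B^{\mu,\lambda}(s,t)=t-s+\mu_s-\lambda_{t+1},\qquad
B^{\mu}(s,t)=t-s+\mu_s-\mu_{t+1}
$$
of $\Z/p\Z\subset K$. Let $B^{\mu,\lambda,k}(s,t)$ be the first of them if
$t<k$ and the second if $t\ge k$, so that
$B^{\mu,\lambda,k}(s,t)=y_t^k-x_s$. With $*$ standing for any of these three
superscripts, put
$$
\BB^*(i,b)=\{t\in[i..b):B^*(i,t)=0\},\qquad
\CC^\mu(i,b)=\{t\in(i..b):x_t=x_i\}.
$$

\begin{definition}
A map $\theta$ between sets of integers is \emph{weakly increasing} if
always $\theta(t)\ge t$, and \emph{weakly decreasing} if always
$\theta(t)\le t$. For $k\in I$, a \emph{$k$-matching} of a set
$M\subset[i..j)$ is a weakly increasing injection $\theta:M\to[i..j)$ with
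$y_{\theta(t)}^k=x_t$, that is, $B^{\mu,\lambda,k}(t,\theta(t))=0$, for all
$t\in M$.
\end{definition}

The product formula in the next lemma corresponds to \cite[Lemma~4.4]{BKS}.

\begin{lemma}\label{lem:match}
Let $k\in I$ and $a\in[i..j]$. Then $r_{t,j}^k=0$ for all
$t\in N\cap[a..j)$ if and only if $N\cap[a..j)$ has a $k$-matching. For any
such matching $\theta$, the outcome $P_a$ of steps $j-1,\ldots,a$, started
from $1$, is
$$
P_a=\prod_{s\in[a..j)\setminus\im\theta}(y_s^k-u).
$$
\end{lemma}

\begin{proof}
We use downward induction on $a$, starting from $P_j=1$. If $a\in A$, then
$P_a=(y_a^k-u)P_{a+1}$ and there is nothing more to prove. Let $a\in N$. By
induction, either condition implies that $N\cap(a..j)$ has a $k$-matching.
For any such matching $\theta'$, the dividend at step $a$ is
$\prod_{s\in[a..j)\setminus\im\theta'}(y_s^k-u)$. It is divisible by $x_a-u$
exactly when $y_s^k=x_a$ for one of these $s$, that is, when $\theta'$
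extends to a $k$-matching by $a\mapsto s$. The division then cancels the
factor indexed by $s$.
\end{proof}

\begin{proposition}\label{prop:all}
Let $1\le i<j\le n$.
\begin{enumerate}
\item For $A\subset(i..j)$, the vector $S_{i,j}(A)f$ is non-zero and high
if and only if $(i..j)\setminus A$ has a $j$-matching $d$ with
$\BB^{\mu,\lambda}(i,j)\subset\im d$ and $[i..j)\setminus A$ has a
$k$-matching $\theta_k$ for every $k\in I\setminus\{j\}$.
\item Such a set $A$ exists if and only if there are a weakly decreasing
injection $\epsilon:\BB^{\mu,\lambda}(i,j)\to\CC^\mu(i,j)$ and, for every
$k\in I\setminus\{j\}$, a weakly increasing injection
$\{i\}\cup\im\epsilon\to\BB^{\mu,\lambda,k}(i,j)$. In that case one can take
$A=(i..j)\setminus\im\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{lem:match} with $a=i$ for $k\ne j$ and with $a=i+1$
for $k=j$. It shows that the equalities in Theorem~\ref{thm:rem} amount to
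the existence of the matchings $\theta_k$ and of a $j$-matching $d$ of
$(i..j)\setminus A$. For any such $d$ it also gives
$r_{i,j}^j=\prod_{s\in[i..j)\setminus\im d}B^{\mu,\lambda}(i,s)$, which is
non-zero exactly when $\BB^{\mu,\lambda}(i,j)\subset\im d$.

(ii) Given $A$, $d$ and the $\theta_k$, let $\epsilon$ be the restriction
of $d^{-1}$ to $\BB^{\mu,\lambda}(i,j)$. Then $x_{\epsilon(s)}=y_s^j=x_i$
for all $s$ in this set. Hence $\im\epsilon\subset\CC^\mu(i,j)$, and
$\theta_k$ maps $\{i\}\cup\im\epsilon$ into $\BB^{\mu,\lambda,k}(i,j)$.
Conversely, if $A=(i..j)\setminus\im\epsilon$, then $\epsilon^{-1}$ and the
given weakly increasing injections are matchings as in~(i).
\end{proof}

We obtain \cite[Theorem~13]{S1} at once.

\begin{theorem}\label{thm:remove}
Let $1\le i<n$.
\begin{enumerate}
\item For $A\subset(i..n)$, the vector $S_{i,n}(A)f_{\mu,\lambda}$ is
non-zero and high if and only if some weakly increasing injection
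$d:(i..n)\setminus A\to(i..n)$ satisfies $B^{\mu,\lambda}(t,d(t))=0$ on its
domain and $B^{\mu,\lambda}(i,s)\ne0$ for all $s\in[i..n)\setminus\im d$.
\item Such a set $A$ exists if and only if $\BB^{\mu,\lambda}(i,n)$ admits
a weakly decreasing injection into $\CC^\mu(i,n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
This is Proposition~\ref{prop:all} for $j=n$, where $I\setminus\{j\}$ is
empty.
\end{proof}

\section{Moving a node}\label{sec:move}

For a finite set $X\subset\Z$, let $|X|_s$ be the number of its elements
that are at least $s$. A weakly increasing injection $X\to Y$ between such
sets exists if and only if
\begin{equation}\label{eq:hall}
|X|_s\le|Y|_s\quad\text{for all }s.
\end{equation}
Necessity is clear, and for sufficiency one sends the $c$th largest element
of $X$ to the $c$th largest element of $Y$.

The following theorem is \cite[Theorem~16]{S1} for $j>i+1$ and contains
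\cite[Theorem~17]{S1} for $j=i+1$.

\begin{theorem}\label{thm:move}
Let $1\le i<j<n$.
\begin{enumerate}
\item For $A\subset(i..j)$, the vector $S_{i,j}(A)f_{\mu,\lambda}$ is
non-zero and high if and only if the following three conditions hold:
\begin{itemize}
\item $j-1\in A\cup\{i\}$;
\item for every $k\in[1..j)$, some weakly increasing injection
$\theta_k:[i..j)\setminus A\to[i..j)$ satisfies
$B^{\mu,\lambda,k}(t,\theta_k(t))=0$ on its domain;
\item some weakly increasing injection $d:(i..j)\setminus A\to(i..j)$
satisfies $B^{\mu,\lambda}(t,d(t))=0$ on its domain and
$B^{\mu,\lambda}(i,s)\ne0$ for all $s\in[i..j)\setminus\im d$.
\end{itemize}
\item Such a set $A$ exists if and only if one can find a weakly decreasing
injection $\epsilon:\BB^{\mu,\lambda}(i,j)\to\CC^\mu(i,j-1)$ such that
$\{i\}\cup\im\epsilon$ admits a weakly increasing injection into
$\BB^{\mu,\lambda,k}(i,j)$ for every $k\in[1..j)$.
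\item Such a set $A$ exists if and only if $B^\mu(i,j-1)=0$,
$B^{\mu,\lambda}(i,j-1)\ne0$, and $\BB^{\mu,\lambda}(i,j-1)$ admits both a
weakly decreasing injection into $\CC^\mu(i,j-1)$ and a weakly increasing
injection into $\BB^\mu(i,j-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In view of Proposition~\ref{prop:all}(i), we need only show that the
first condition is necessary. If $j-1\in(i..j)\setminus A$, then step $j-1$
turns $1$ into $1$ for every $k$. The remaining steps are the same for $k=j$
and for $k=j-1$. Hence $r_{i,j}^j=r_{i,j}^{j-1}$, and the condition of
Theorem~\ref{thm:rem} fails.

(ii) This follows from Proposition~\ref{prop:all}(ii), since part~(i)
applied to the set $A=(i..j)\setminus\im\epsilon$ given there shows that
$j-1\notin\im\epsilon$.

(iii) Abbreviate $\BB=\BB^{\mu,\lambda}(i,j)$ and
$\BB^k=\BB^{\mu,\lambda,k}(i,j)$, and put
$\Delta(s)=|\BB^\mu(i,j)|_s-|\BB|_s$. The set $\BB^k$ agrees with $\BB$
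below $k$ and with $\BB^\mu(i,j)$ from $k$ on. Therefore
$$
|\BB^k|_s=|\BB|_s+\Delta(\max\{k,s\}).
$$
Let $\epsilon:\BB\to\CC^\mu(i,j-1)$ be a weakly decreasing injection. We
claim that the weakly increasing injections of~(ii) exist if and only if
\begin{equation}\label{eq:delta}
\Delta(k)\ge1\quad\text{for all }k\in[1..j).
\end{equation}
If they exist, then $1+|\BB|\le|\BB^k|=|\BB|+\Delta(k)$. Conversely,
\eqref{eq:delta} gives $|\{i\}\cup\im\epsilon|_s\le1+|\BB|_s\le|\BB^k|_s$
for $s<j$, while the left-hand side is zero for $s\ge j$. So
criterion~\eqref{eq:hall} applies.

The inequality $\Delta(j-1)\ge1$ says that $B^\mu(i,j-1)=0$ and
$B^{\mu,\lambda}(i,j-1)\ne0$. When this holds, we have
$\BB=\BB^{\mu,\lambda}(i,j-1)$ and
$$
\Delta(k)=1+|\BB^\mu(i,j-1)|_k-|\BB|_k\quad\text{for }k<j.
$$
By~\eqref{eq:hall}, condition~\eqref{eq:delta} then means that $\BB$ admits
a weakly increasing injection into $\BB^\mu(i,j-1)$. Thus the conditions
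in~(ii) and~(iii) are equivalent.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:phi}(i), high vectors of the same weight are
proportional. So the vectors obtained in Theorems~\ref{thm:remove}
and~\ref{thm:move} are non-zero multiples of $f_{\nu,\lambda}$, where $\nu$
arises from $\mu$ by subtracting $1$ from $\mu_i$ and, if $j<n$, adding $1$
to $\mu_j$. They lie in the irreducible submodule of $\nabla_n(\lambda)$
whenever $f_{\mu,\lambda}$ does, and the two theorems can be applied to them
again.
\end{remark}

\end{document}
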